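\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\QED}{\hfill\mbox{\rule[-1.5pt]{6pt}{10pt}}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Beyond Quantum Zeno Dynamics: the Decay Law \\ under Frequent Position Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small A free particle is tested at time intervals $\tau$ for its presence in a smooth bounded domain $\Omega\subset\R^d$, $d\ge2$. In the Zeno limit $\tau\to0$ it follows the Dirichlet evolution and never leaves. We determine the first correction to this limit. In every such domain the correction is of order $\sqrt\tau$ in the norm resolvent sense, and the lifetime is of exact order $\tau^{-1/2}$. In a generic domain the correction is that of the absorbing boundary condition $\psi+b\sqrt\tau\,\partial_\nu\psi=0$, with the universal constant $b=-e^{i\pi/4}\zeta(\frac12)/\sqrt\pi$. This gives a product formula valid uniformly for all positive times, and the limit law of the detection time for every initial state. In an arbitrary smooth domain the same constant appears after averaging over a vanishingly small relative spread of $\tau$.}
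\end{quote}

\section{Introduction}

Misra and Sudarshan \cite{MS} asked for the probability that a system under constant watch is found to have decayed within a given time, and were led to the answer zero. Allcock \cite{Al} had met the same obstacle in trying to define the arrival time of a particle. For a free particle repeatedly tested for its presence in a domain, Facchi et al.\ \cite{FPS} argued that the limiting dynamics is generated by the Dirichlet Laplacian. Exner and Ichinose \cite{EI1} proved a general product formula which establishes this after averaging over time. They returned to the question of strong convergence in \cite{EI2}.

A product formula identifies the limit, but it does not say when a detector working with a short period $\tau>0$ will click. That information lies in the first correction, which has been studied mostly by formal means. On a half-line, Echanobe, del Campo and Muga \cite{ECM} and Halliwell and Yearsley \cite{HY} replaced the measurements by an absorbing potential of strength about $1/\tau$, and the latter authors noted the lack of a rigorous proof. Dubey, Bernardin and Dhar \cite{DBD} obtained a complex Robin condition from a lattice model whose coupling to the detector grows as $\tau\to0$.

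The same problem occurs in two other settings. The operator describing one measurement cycle is the Fox--Li operator of a laser resonator with plane mirrors. There a formal Wiener--Hopf argument of Vainshtein \cite{Va} produced the constant $\zeta(\frac12)$; see \cite{BBIN} for a mathematical survey. In imaginary time the problem becomes that of a discretely monitored Brownian motion, for which the boundary shift with this constant is a theorem \cite{Si,GM}.

Real time differs from imaginary time in an essential way. The operator $e^{i\tau\Delta}$ acts as the identity on waves of energy $2\pi j/\tau$, $j=1,2,\dots$. Each measurement excites all of these waves. They cross the domain and scatter into one another at the boundary, and they can affect the decay rate at leading order. No local boundary layer argument can therefore settle the question.

In the present paper we first bound these waves in every smooth domain, which gives the sharp orders of magnitude (Theorem~\ref{bounds}). We then show that they are transported by a branching billiard, and that in a generic domain they do not return in phase. This yields the exact correction (Theorem~\ref{main}) and the decay law (Corollary~\ref{decay}). The tools are a Morawetz-type commutator, semiclassical measures at a boundary as in \cite{GL}, and Wiener--Hopf factorization. For non-generic domains we use analyticity in the time step, an idea taken from \cite{EI1}.

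The results are stated in the next section. Theorem~\ref{bounds} is proved in Sections~\ref{s-bounds} and \ref{s-key}, Theorem~\ref{main} in Sections~\ref{s-main} and \ref{s-flux}, and the corollary in Section~\ref{s-cor}. The last section shows that our geometric hypothesis is generic.

\section{The main result}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded domain with $C^\infty$ boundary and outer normal $\nu$. Let $P$ be the projection of $L^2(\R^d)$ onto $L^2(\Omega)$, $Q=I-P$, and let $H_\Omega$ be the Dirichlet realization of $-\Delta$. Inner products are antilinear in the first argument. On $L^2(\Omega)$ we put
$$
T_\tau=Pe^{i\tau\Delta}P,\qquad A_\tau=(i\tau)^{-1}(I-T_\tau).
$$
The operator $T_\tau$ is a compact contraction. For a unit vector $f$, the probability that the particle has been found outside $\Omega$ by time $t$ is
$$
p_\tau(t)=1-\|T_\tau^{[t/\tau]}f\|^2 .
$$

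\begin{theorem}\label{bounds}
There are $c,C>0$, depending only on $\Omega$, such that the following holds for all small $\tau>0$ and all $t=n\tau$, $n\in\mathbb N$.\\[.2em]
(i) $A_\tau$ is invertible and $\|A_\tau^{-1}-H_\Omega^{-1}\|\le C\sqrt\tau$.\\[.2em]
(ii) Every eigenvalue $\mu$ of $T_\tau$ satisfies $1-|\mu|\ge c\sqrt\tau\,(|1-\mu|+\tau)$.\\[.2em]
(iii) $e^{-C\sqrt\tau\,t}\le\|T_\tau^n\|\le2e^{-c\sqrt\tau\,t}$.\\[.2em]
(iv) $\|T_\tau^nf-e^{-itH_\Omega}f\|\le C\sqrt\tau\,(1+t)\|H_\Omega^3f\|$ for $f\in D[H_\Omega^3]$.
\end{theorem}

The first correction is thus described by the bounded family
$$
B_\tau=\tau^{-1/2}(A_\tau^{-1}-H_\Omega^{-1}).
$$
To state its limit we need a geometric notion. Put $k_j=\sqrt{2\pi j}$. A \emph{ray from} $y_0\in\partial\Omega$ is a finite or infinite broken line with vertices $y_0,y_1,\ldots\in\partial\Omega$ whose open segments lie in $\Omega$. The segment from $y_{i-1}$ to $y_i$ carries a momentum $\xi^{(i)}$, directed along it, of length $k_{j_i}$ for some integer $j_i\ge1$. We require that $\xi^{(1)}$ be normal to the boundary at $y_0$, and that $\xi^{(i)}$ and $\xi^{(i+1)}$ have the same tangential component at $y_i$. The tangential component of $\xi^{(i)}$ at $y_i$ is denoted by $\eta_i$.

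We call $y_0$ \emph{regular} if
\begin{itemize}
\item[(a)] $|\eta_i|^2\notin2\pi\mathbb Z$ for all $i\ge1$ on every ray from $y_0$, and
\item[(b)] every infinite ray from $y_0$ has infinite length.
\end{itemize}
In particular, no ray from a regular point returns to the boundary normally. We call $\Omega$ \emph{nonresonant} if almost every boundary point is regular. A generic domain is nonresonant, by Proposition~\ref{generic} below.

Let $N=\partial_\nu H_\Omega^{-1}:L^2(\Omega)\to L^2(\partial\Omega)$. With $\zeta$ the Riemann zeta function, put
$$
b=-e^{i\pi/4}\,\frac{\zeta(\frac12)}{\sqrt\pi},\qquad
\Gamma=2\,\im b=-\sqrt{\frac2\pi}\;\zeta(\tfrac12)=1.165\ldots
$$
Our main result is the following.

\begin{theorem}\label{main}
(i) If $\Omega$ is nonresonant, then $B_\tau\to b\,N^*N$ in the weak operator topology as $\tau\to0$.\\[.2em]
(ii) For every $\Omega$, and all bounded intervals $W_k\subset(0,\infty)$ with $\inf W_k\to\infty$ and $|W_k|\to\infty$, we have in the same topology
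$$
\frac1{|W_k|}\int_{W_k}B_{L^{-2}}\,dL\;\longrightarrow\;b\,N^*N .
$$
\end{theorem}

Choose an orthonormal basis of eigenfunctions, $H_\Omega\varphi_k=\lambda_k\varphi_k$, so that within each eigenspace the functions $\partial_\nu\varphi_k$ are orthogonal in $L^2(\partial\Omega)$. The numbers $\gamma_k=\|\partial_\nu\varphi_k\|^2_{L^2(\partial\Omega)}$ are positive by Rellich's identity. Define $G$ by $G\varphi_k=\gamma_k\varphi_k$.

\begin{corollary}\label{decay}
Let $\Omega$ be nonresonant and let $\tau\to0$.\\[.2em]
(i) The operator $T_\tau$ has eigenvalues, counted with multiplicity,
$$
\mu_k(\tau)=\exp\bigl[-i\tau\bigl(\lambda_k-b\gamma_k\sqrt\tau+o(\sqrt\tau)\bigr)\bigr],\qquad k=1,2,\dots
$$
For any $C$, a fixed finite set of indices accounts for all eigenvalues with $1-|\mu|\le C\tau^{3/2}$.\\[.2em]
(ii) For every $f\in L^2(\Omega)$,
$$
\sup_{n\ge0}\,\bigl\|T_\tau^nf-e^{-in\tau(H_\Omega-b\sqrt\tau\,G)}f\bigr\|\longrightarrow0 .
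$$
In particular, for $\|f\|=1$ the detection time has the limit law
$$
1-p_\tau(s/\sqrt\tau)\longrightarrow\sum_k|\la\varphi_k,f\ra|^2e^{-\Gamma\gamma_ks},\qquad s\ge0 .
$$
(iii) For a unit vector $f\in D[H_\Omega^3]$, $\psi(s)=e^{-isH_\Omega}f$ and fixed $t>0$,
$$
\frac{p_\tau(t)}{\sqrt\tau}\longrightarrow\Gamma\int_0^t\!\!\int_{\partial\Omega}|\partial_\nu\psi(s,y)|^2\,dy\,ds .
$$
Claim (iii) holds for every $\Omega$ if the left-hand side is averaged as in Theorem~\ref{main}(ii).
\end{corollary}

\begin{remark}
{\rm The operator $b\sqrt\tau N^*N$ is the first-order change of $H_\Omega^{-1}$ when the Dirichlet condition is replaced by $\psi+b\sqrt\tau\,\partial_\nu\psi=0$. A potential $-iV_0$ outside $\Omega$ formally gives the same condition if $V_0\tau=\pi/\zeta(\frac12)^2\approx1.47$. The approximate value found in \cite{HY} is $4/3$.}
\end{remark}

\begin{remark}
{\rm The average in Theorem~\ref{main}(ii) models a period that varies from run to run, as in \cite[Rem.~2.5]{EI1}. Here the relative spread may tend to zero, provided that it is large compared with $\sqrt\tau$.}
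\end{remark}

\begin{remark}
{\rm A ball is resonant, since all its normal chords return normally. For resonant domains we assert the value of the constant only in the mean. Our proof of genericity does not decide whether a given domain, such as an ellipse, is nonresonant.}
\end{remark}

\section{Proof of Theorem~\ref{bounds}}\label{s-bounds}

We write $h=\sqrt\tau$, $U^s=e^{is\tau\Delta}$, $U=U^1$, $D=-i\nabla$ and $\la x\ra=(1+|x|^2)^{1/2}$. Let $\rho$ be the signed distance to $\partial\Omega$, positive inside, and $\Sigma_r=\{|\rho|<r\}$. Functions on $\Omega$ are extended by zero. For $\theta\in\R$ put
$$
K=I-e^{i\theta}U,\qquad X(u)=\|\min(1,h|D|)\,u\| .
$$
Since $U$ is unitary,
\begin{equation}\label{energy}
K+K^*=K^*K,\qquad\|Ku\|^2=2\,\re\la u,Ku\ra .
\end{equation}
The theorem rests on the following estimates, which are proved in the next section.

\begin{lemma}\label{key}
Uniformly in $\theta$, small $h$ and $u\in L^2(\Omega)$,
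\begin{equation}\label{virial}
ch\|u\|\le X(u)\le C\bigl(h^{-1}\|PKu\|+h^{-1/2}\|Ku\|\bigr).
\end{equation}
Moreover, $u=(1-h^2\Delta)u_1+u_2$, where
\begin{equation}\label{layer}
\|\la\rho/h\ra^{-5}u_i\|\le C\bigl(\|Ku\|+h^{1/2}X(u)\bigr),\qquad i=1,2 .
\end{equation}
\end{lemma}

\noindent(i) Take $\theta=0$. If $T_\tau u=u$, then $Ku=0$ by (\ref{energy}), so $u=0$. As $T_\tau$ is compact, $A_\tau$ is invertible for every $\tau>0$. Let $u=A_\tau^{-1}f$ and $\psi=H_\Omega^{-1}f$, so that $PKu=i\tau f$. Put
$$
v=\int_0^1U^su\,ds=\phi(hD)u,\qquad\phi(\xi)=\frac{1-e^{-i|\xi|^2}}{i|\xi|^2}.
$$
Then $-\Delta v=(i\tau)^{-1}Ku$, so $v-\psi$ is harmonic in $\Omega$. Also $\|u-v\|\le CX(u)$.

Write $\phi=m+(1-e^{-i|\xi|^2})m_1$ with $m\in C_c^\infty$ and $|m_1|\le C\la\xi\ra^{-2}$. Convolution with a Schwartz function at scale $h$ is bounded in the weighted norm of (\ref{layer}). Hence the right-hand side of (\ref{layer}) also bounds $\|v\|_{L^2(\Sigma_h)}+h\|\nabla v\|_{L^2(\Sigma_h)}$. By harmonicity and the trace inequality,
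$$
\|v-\psi\|_{L^2(\Omega)}\le C\|v\|_{L^2(\partial\Omega)}\le C\bigl(h^{-1/2}\|Ku\|+X(u)\bigr).
$$
With (\ref{virial}) this gives $\|u-\psi\|\le C(h\|f\|+h^{-1/2}\|Ku\|)$. Since $\la\psi,f\ra$ is real, (\ref{energy}) gives $\|Ku\|^2\le2h^2\|u-\psi\|\|f\|$. Combining these inequalities we obtain
\begin{equation}\label{apriori}
\|u-\psi\|+X(u)+\|v-\psi\|_{L^2(\Omega)}\le Ch\|f\|,\qquad\|Ku\|\le Ch^{3/2}\|f\| .
\end{equation}

\smallskip\noindent(ii) Let $T_\tau u=\mu u$, $\|u\|=1$, $\mu=re^{-i\theta}$. We may assume $1-r\le h$. Then $PKu=(1-r)u$ and $\|Ku\|^2=2(1-r)$, so (\ref{virial}) gives $c\tau\le X(u)^2\le C(1-r)/h$. Finally, $|1-\mu|=|\la u,(I-U)u\ra|\le2X(u)^2$.

\smallskip\noindent(iii) By (i), $A_\tau$ has an eigenvalue $\lambda_1+O(h)$, which gives the lower bound. If $(I-e^{i\theta}T_\tau)u=g$, then $\|Ku\|^2\le2\|u\|\|g\|$, and (\ref{virial}) yields $\|u\|\le M\|g\|$ with $M=Ch^{-3}$. Put $r=1-1/M$. By the resolvent identity,
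$$
\|(I-e^{i\theta}T_\tau)^{-1}g\|\le2\|(I-re^{i\theta}T_\tau)^{-1}g\| .
$$
The spectral radius is less than one by (ii), so Parseval's identity gives $\sum_n\|T_\tau^ng\|^2\le4M\|g\|^2$. The terms decrease, and hence $\|T_\tau^n\|\le\frac12$ for $n\ge16M$. This implies the upper bound.

\smallskip\noindent(iv) Put $\psi_m=e^{-im\tau H_\Omega}f$ and $u_m=A_\tau^{-1}H_\Omega\psi_m$. Then
\begin{equation}\label{ritz}
u_m=\psi_m+hB_\tau H_\Omega\psi_m,\qquad T_\tau u_m=u_m-i\tau H_\Omega\psi_m=u_{m+1}+O(h^3).
\end{equation}
The last equality follows from $u_{m+1}-u_m=-i\tau A_\tau^{-1}H_\Omega^2\psi_m+O(\tau^2)$ and (i), and its error is at most $Ch^3\|H_\Omega^3f\|$. Summing the errors proves the claim. \QED

\section{Proof of Lemma~\ref{key}}\label{s-key}

We proceed in three steps.

\smallskip\noindent\emph{I.} We begin with a Hardy inequality on the half-line.

\begin{lemma}\label{hardy}
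If $g\in L^2(\R)$ vanishes for $x<0$, then, uniformly in $\theta$,
$$
\|\la x\ra^{-5}g\|\le C\|(I-e^{i\theta}e^{-iD^2})g\| .
$$
\end{lemma}
\emph{Proof:} Put $m(\xi)=|1-e^{i(\theta-\xi^2)}|$. The substitution $t=\xi^2$ shows that the integrals of $m^{-1/4}$ over unit intervals are bounded uniformly in $\theta$. Hence the Poisson kernel $P_\epsilon$, $0<\epsilon\le1$, satisfies $P_\epsilon*m^{-1/4}\le C/\epsilon$. The function $\hat g$ is in the Hardy space of the lower half-plane. By subharmonicity and Jensen's inequality,
$$
|\hat g(\xi-i\epsilon)|^2\le\exp\bigl(P_\epsilon*\log|\hat g|^2\bigr)\le\bigl(P_\epsilon*|m\hat g|^2\bigr)\bigl(P_\epsilon*m^{-1/4}\bigr)^8 .
$$
Integration in $\xi$ gives $\|e^{-\epsilon x}g\|^2\le C\epsilon^{-8}\|m\hat g\|^2$. Multiply this by $\epsilon^9$ and integrate over $(0,1)$. \QED

\noindent\emph{II.} Next we pass to the curved boundary. We use Duhamel's formula
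\begin{equation}\label{duhamel}
[U,\chi]=i\tau\int_0^1U^{1-s}[\Delta,\chi]\,U^s\,ds .
\end{equation}

\begin{lemma}\label{curved}
Let $g\in H^1(\R^d)$ vanish for $\rho<-h$, and put $\Sigma=\Sigma_{3\sqrt h}$. Then
\begin{align*}
\|\la\rho/h\ra^{-5}g\|\le{}&C\|Kg\|+Ch^{5/2}\|g\|\\
&+C\int_0^1\bigl(h^{3/2}\|\nabla U^sg\|_{L^2(\Sigma)}+h\|U^sg\|_{L^2(\Sigma)}\bigr)\,ds .
\end{align*}
\end{lemma}
\emph{Proof:} Outside $\Sigma_{\sqrt h}$ the weight is at most $h^{5/2}$. Cover $\Sigma_{\sqrt h}$ by balls of radius $2\sqrt h$ centred on $\partial\Omega$, such that the concentric balls of radius $3\sqrt h$ have bounded overlap. Let $\chi_\alpha$ equal one on the smaller ball and be supported in the larger one, with $|\nabla\chi_\alpha|^2+|\Delta\chi_\alpha|\le C/h$.

On $\supp\chi_\alpha$ the function $\rho$ differs by $O(h)$ from the signed distance to the tangent plane at the centre. Take the Fourier transform along that plane. At each tangential frequency $K$ has, after rescaling by $h$, the form in Lemma~\ref{hardy} with a shifted $\theta$. Therefore $\|\la\rho/h\ra^{-5}\chi_\alpha g\|\le C\|K\chi_\alpha g\|$. Now commute $K$ with $\chi_\alpha$ by (\ref{duhamel}) and sum the squares. \QED

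Call a symbol $q$ \emph{admissible} if $|q|\le C\la\xi\ra^{-1}$ and its convolution kernel is supported in the unit ball. For $u\in L^2(\Omega)$ the function $g=q(hD)u$ then vanishes for $\rho<-h$, and $h\|\nabla g\|\le CX(u)$. Friedrichs' inequality gives $\|g\|\le C\|\nabla g\|$ and $\|g\|_{L^2(\Sigma)}\le C\sqrt h\|\nabla g\|$. Also $\|(U^s-I)g\|\le Ch\|\nabla g\|$. So Lemma~\ref{curved} yields
\begin{equation}\label{adm}
\|\la\rho/h\ra^{-5}q(hD)u\|\le C\bigl(\|Ku\|+h^{1/2}X(u)\bigr).
\end{equation}
If $q(0)=1$, then $\|u-g\|\le CX(u)$, and the first inequality of (\ref{virial}) follows. Cutting off the fundamental solution of $1-\Delta$, we can write $1=\la\xi\ra^2q_1+q_2$ with $q_1,q_2$ admissible. This gives (\ref{layer}).

\medskip\noindent\emph{III.} It remains to bound $X=X(u)$. Multiply the same fundamental solution by a nonzero $C_c^\infty$ function in the unit ball whose Fourier transform is nonnegative. The Fourier transform $E$ of the product is comparable to $\la\xi\ra^{-2}$. The components of $q=\xi E$, and also $\mathrm{div}\,q$, are admissible. Consider the symmetric operators
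$$
S=x\cdot q(hD)-\tfrac{ih}2(\mathrm{div}\,q)(hD),\qquad Y=|hD|^2E(hD).
$$
Since $U^{-1}xU=x+2\tau D$, we have $SUu=U(S+2hY)u$. Take the inner product with $u$, which has compact support, and use (\ref{energy}). The result is
\begin{equation}\label{comm}
2h\la u,(I-K)Yu\ra=\la Ku,KSu\ra-2\,\re\la Ku,Su\ra .
\end{equation}
Here $\la u,Yu\ra\ge cX^2$ and $\|Yu\|+\|Su\|\le CX$. The function $QSu$ is supported in $-h\le\rho\le0$, so (\ref{adm}) gives $\|QSu\|\le C(\|Ku\|+h^{1/2}X)$. In $Su$ we may replace $x$ by a $C_c^\infty$ field equal to $x$ near $\overline\Omega$. Then (\ref{duhamel}) gives $\|KSu\|\le C(\|Ku\|+hX)$.

Splitting $\la Ku,Su\ra=\la PKu,Su\ra+\la Ku,QSu\ra$ in (\ref{comm}), we arrive at
$$
hX^2\le C\bigl(X\|PKu\|+\|Ku\|^2+h^{1/2}X\|Ku\|\bigr).
$$
This implies (\ref{virial}). \QED

\section{Proof of Theorem~\ref{main}}\label{s-main}

From now on $\theta=0$. Since $B_\tau$ is bounded, it suffices to study $\la f',B_\tau f\ra$ for real $f,f'\in C_c^\infty(\Omega)$. We keep the notation $u,v,\psi$ of Section~\ref{s-bounds} and put
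$$
w_h=B_\tau f=\frac{u-\psi}h,\qquad\sigma=-Nf',\qquad
p=\la Nf',Nf\ra,\qquad q_h=\frac1h\int_{\partial\Omega}\sigma v\,dy .
$$
As $f'$ is smooth, $\la f',u-v\ra=O(h^2)$. Green's formula for the harmonic function $v-\psi$ then gives $\la f',B_\tau f\ra=q_h+O(h)$. We must show that $q_h\to bp$, directly or in the mean.

\medskip\noindent(a) \emph{The half-line problem.} On $\R$ put $U_1=e^{-iD^2}$, $K_1=I-U_1$ and $e_j(x)=e^{-ik_jx}$, so that $K_1^*e_j=0$. If $\beta$ is smooth and $\beta'$ has compact support, then
\begin{equation}\label{slow}
K_1^*\bigl[\beta(\epsilon\,\cdot)e_j\bigr]=\epsilon\,\beta_\epsilon(\epsilon\,\cdot)\,e_j,\qquad
\beta_\epsilon=\frac{1-e^{i\epsilon^2D^2-2ik_j\epsilon D}}{i\epsilon D}\,\beta'\in\mathcal S(\R).
\end{equation}
By Taylor's formula, $\beta_\epsilon\to2k_j\beta'$ in $\mathcal S$ as $\epsilon\to0$, and all Schwartz seminorms of $\beta_\epsilon$ away from $\supp\beta'$ are $O(\epsilon^\infty)$. Fix a smooth $\Theta$ equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. Then $g_j=K_1^*(\Theta e_j)\in\mathcal S$.

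Let $\delta>0$ be so small that $\Sigma_{3\delta}$ is a tubular neighbourhood disjoint from $\supp f$. Fix a real $\vartheta\in C_c^\infty(-\delta,\delta)$ equal to one near zero, and put $\vartheta_\pm=(1-\vartheta)1_{\{\pm x>0\}}$.

\begin{lemma}\label{WH}
Let $V\in\mathcal S'(\R)$ be supported in $[0,\infty)$. Suppose that $Z=K_1V$ belongs to $L^2$ and vanishes for $x>0$, and that $\la g_j,V\ra=0$ for all $j\ge1$. Then $\phi(D)V$ is a constant multiple of $x+b$ on $(0,\infty)$.
\end{lemma}
\emph{Proof:} We first factorize the symbol. The function
$$
r(t)=\log\frac{(1+t^2)(1-e^{-t^2})}{t^2}
$$
is even, holomorphic for $|\im t|<1$, and $O(t^{-2})$ at infinity. Its Cauchy integral $r_+(z)=\frac1{2\pi i}\int_\R r(t)(t-z)^{-1}dt$, $\im z>0$, extends to a bounded holomorphic function on $\im z>-\frac12$, and $r_+(z)+r_+(-z)=r(z)$. Put
$$
\alpha(\xi)=\frac z{z+i}\,e^{r_+(z)},\qquad z=e^{i\pi/4}\xi .
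$$
Then $\alpha(\xi)\alpha(-\xi)=1-e^{-i\xi^2}$, and this relation extends $\alpha$ to an entire function. Its zeros in the closed upper half-plane are $0$ and the points $-k_j$, all simple. In that half-plane
$$
c\min\bigl(1,(\im\xi)^2\bigr)\le|\alpha(\xi)|\le C .
$$
This follows from the definition for $0\le\arg\xi\le3\pi/4$, and from the relation in the remaining sector, where $|e^{-i\xi^2}|=e^{-2|\re\xi|\,\im\xi}$.

We have $\int_\R t^{-2}\log(1+t^2)\,dt=2\pi$. Integration by parts gives
$$
\int_0^\infty\log\frac{1-e^{-t^2}}{t^2}\,\frac{dt}{t^2}
=\int_0^\infty\Bigl(\frac1{e^x-1}-\frac1x\Bigr)\frac{dx}{\sqrt x}=\sqrt\pi\,\zeta(\tfrac12).
$$
Thus $r_+'(0)=-i-i\zeta(\frac12)/\sqrt\pi$, which means that
\begin{equation}\label{taylor}
\alpha(\xi)/\xi=\mathrm{const}\cdot\bigl(1+ib\xi+O(\xi^2)\bigr).
\end{equation}

Now $\hat Z$ is holomorphic in the upper half-plane, $\hat V$ is holomorphic in the lower one, and their boundary values satisfy $\hat Z=(1-e^{-i\xi^2})\hat V$. So $\hat Z$ is entire. Since $\Theta Z=0$,
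$$
\hat Z(-k_j)=\lim_{\epsilon\to0}\la(1-\Theta)\vartheta(\epsilon\,\cdot)e_j,K_1V\ra=-\la g_j,V\ra=0 .
$$
For the second equality, write $(1-\Theta)\vartheta(\epsilon\,\cdot)=1-\Theta-\vartheta_-(\epsilon\,\cdot)$ and use (\ref{slow}) and the support of $V$.

The function $F=\hat Z/\alpha$ equals $\alpha(-\xi)\hat V(\xi)$ in the lower half-plane. Hence $\xi F$ is entire and is bounded by a power of $|\xi|+1/|\im\xi|$. The mean value inequality for $\log|\xi F|$ on unit discs shows that it is a polynomial. As $F\to0$ along the positive imaginary axis, $\hat Z$ is a multiple of $\alpha(\xi)/\xi$.

The Fourier transform of $\phi(D)V$ is $-i\hat Z(\xi)(\xi-i0)^{-2}$. By (\ref{taylor}) it is a multiple of $(\xi-i0)^{-2}+ib(\xi-i0)^{-1}$, plus a function in the Hardy space of the upper half-plane. The first expression is the transform of $-(x+b)1_{\{x>0\}}$, and the second part contributes only to $x<0$. \QED

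\noindent(b) \emph{Reduction to the half-line.} Use normal coordinates $(y,\rho)$ in $\Sigma_{3\delta}$, with volume element $J\,dy\,d\rho$. Let $\chi\in C_c^\infty(-2\delta,2\delta)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-\delta,\delta]$. Define $\EE:L^2(\R)\to L^2(\R^d)$ by $\EE g=\sigma(y)\chi(\rho)J^{-1/2}g(\rho)$. Then
\begin{equation}\label{inter}
\Delta\EE g=\EE g''+a_0\,g(\rho)+a_1\,g'(\rho),
\end{equation}
where $a_0,a_1\in C_c^\infty$, and $a_1$ vanishes off $\supp\chi'(\rho)$. The amplitude of the $j$-th wave arriving normally at the boundary is measured by
$$
I_j(h)=2k_j\int\vartheta_+'(\rho)\,e^{ik_j\rho/h}\,(\EE^*w_h)(\rho)\,d\rho .
$$

\begin{lemma}\label{reduction}
Let $\pi_k$ be probability measures on $(0,h_k]$, where $h_k\to0$. If $\int I_j\,d\pi_k\to0$ for every $j$, then $\int q_h\,d\pi_k\to bp$.
\end{lemma}
\emph{Proof:} Define functions of $x\in\R$ by
$$
V_h(x)=h^{-1}(\EE^*u)(hx),\qquad Z_h(x)=h^{-1}(\EE^*Ku)(hx).
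$$
The first vanishes for $x<0$ and the second for $x>0$. By (\ref{apriori}) and (\ref{layer}), $\|Z_h\|\le C$ and $|\la g,V_h\ra|\le C\|\la x\ra^5g\|_{H^2}$. Along a subsequence, the $\pi_k$-averages of $V_h,Z_h,q_h$ therefore converge weakly to some $V,Z,q$. (The numbers $q_h$ are bounded because $B_\tau$ is.)

Let $g$ be either a fixed Schwartz function or $\Theta\,\vartheta(h\,\cdot)e_j$. We claim that, uniformly in $0\le s\le1$,
\begin{equation}\label{freeze}
\la g,U_1^sV_h\ra=h^{-2}\la\EE[g(\cdot/h)],U^su\ra+o(1).
\end{equation}
By (\ref{inter}) and Duhamel's formula, the error is, up to a factor of modulus one,
$$
\int_0^s\la a_0F_t+a_1F_t',\,U^{s-t}u\ra\,dt,\qquad F_t(\rho)=(U_1^{-t}g)(\rho/h).
$$
In both cases $a_1F_t'=O(h^\infty)$, and $a_0F_t$ is bounded and tends weakly to zero. Since $U^{s-t}u\to\psi$ in norm, (\ref{freeze}) follows.

For fixed $g$ and $s=1$, (\ref{freeze}) gives $K_1V=Z$. Integrating it in $s$ shows that $\phi(D)V$ is the limit of the averages of $h^{-1}(\EE^*v)(hx)$. The functions $(v-\psi)/h$ are harmonic and bounded in $L^2(\Omega)$, so by (\ref{inter}) their images under $\EE^*$ are bounded in $H^2(0,\delta)$. Consequently $h^{-1}(\EE^*v)(hx)=px+q_h+o(1)$ for $x>0$, locally uniformly, and $\phi(D)V=px+q$ there.

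For $g=\Theta\,\vartheta(h\,\cdot)e_j=\Theta e_j-\vartheta_+(h\,\cdot)e_j$ we have $\la g,Z_h\ra=0$, so (\ref{freeze}) gives $\la K_1^*g,V_h\ra\to0$. By (\ref{slow}) with $\beta=\vartheta_+$,
$$
\la g_j,V_h\ra=\int\overline{\beta_h(\rho)}\,e^{ik_j\rho/h}\,\EE^*(h^{-1}\psi+w_h)\,d\rho+o(1)=I_j(h)+o(1).
$$
The term containing $\psi$ disappears by one integration by parts and the Riemann--Lebesgue lemma. Hence $\la g_j,V\ra=0$, and Lemma~\ref{WH} gives $q=bp$. The limit does not depend on the subsequence. \QED

\noindent(c) \emph{The incoming waves.} Claim (i) of the theorem follows from Lemma~\ref{reduction}, applied to point masses, and from the next lemma. Its proof is deferred to Section~\ref{s-flux}.

\begin{lemma}\label{incoming}
If $\Omega$ is nonresonant, then $I_j(h)\to0$ as $h\to0$ for every $j$.
\end{lemma}

To prove (ii) we continue in the time step. For $\re z\ge0$, $z\ne0$, put $R(z)=(I-Pe^{z\Delta}P)^{-1}$ on $L^2(\Omega)$. The inverse exists by the argument used for $A_\tau$. It is holomorphic for $\re z>0$ and norm continuous up to the imaginary axis. By Theorem~\ref{bounds}(i) and its adjoint, the function
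$$
\mathcal B(z)=z^{1/2}R(z)-z^{-1/2}H_\Omega^{-1}
$$
is bounded on the boundary of the half-disc $\{|z|<1,\ \re z>0\}$, with the origin removed.

Both $\la g,R(z)g\ra$ and $z^{-1/2}$ have nonnegative real part. A holomorphic function on the unit disc with this property belongs to the Hardy class $H^{1/2}$, and a function of that class is bounded by the essential supremum of its boundary values \cite[Thms~3.2 and 2.11]{Du}. A conformal map and polarization show that $\mathcal B$ is bounded in the whole half-disc.

Now $w_{1/L}=e^{i\pi/4}\mathcal B(iL^{-2})f$. Therefore $I_j(1/L)$ extends holomorphically to $|L|>1$, $0<\arg L<\pi/2$. Since $\vartheta_+'$ is supported in $\rho>0$, the extension is $O(e^{-c\,\im L})$. Cauchy's theorem on the half-strip above $W_k$ gives $|\int_{W_k}I_j(1/L)\,dL|\le C$. Lemma~\ref{reduction} now proves (ii). \QED

\section{Proof of Lemma~\ref{incoming}}\label{s-flux}

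We use the standard calculus of semiclassical measures \cite{GL,Zw}. Write $Ku=i\tau f-e$, where $e=QUu$ is the part removed by the measurement. By (\ref{apriori}), $\|e\|\le Ch^{3/2}$.

Any sequence $h\to0$ has a subsequence along which $w_h$ has a semiclassical measure and, for a finite measure $\Lambda$ on $\R^d$,
$$
h^{-3}\|m(hD)e\|^2\longrightarrow\int|m|^2\,d\Lambda,\qquad m\in C_0(\R^d).
$$
It suffices to argue along such a subsequence. Let $M$ be the restriction of the semiclassical measure to $\xi\ne0$. Since $\psi\in H^1(\R^d)$, we may compute $M$ with $u/h$ in place of $w_h$. As $Ku/h\to0$, we have $M=\sum_{j\ge1}M_j$, where $M_j$ is carried by $\overline\Omega\times\{|\xi|=k_j\}$.

We shall twice use the following identity, valid for bounded self-adjoint $\Pi$:
\begin{equation}\label{balance}
\la w,(U^*\Pi U-\Pi)w\ra=\la Kw,\Pi Kw\ra-2\,\re\la\Pi w,Kw\ra .
\end{equation}

\smallskip\noindent\emph{I. Transport.} Let $m\in C_c^\infty(\R^d\setminus\{0\})$ and $w=m(hD)u/h$. Then $\|Kw\|=O(h^{1/2})$, and $Kw$ is $O(h^\infty)$ outside $\Sigma_{h^{3/4}}$. Indeed, on the outer side it is the convolution of $u/h$ with a Schwartz function at scale $h$. On the inner side it is such a convolution of $e/h$, plus $ih\,m(hD)f=O(h^\infty)$.

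Let $\tilde\rho$ be a smooth bounded defining function of $\Omega$, equal to $\rho$ near the boundary. Let $\Pi$ be the Weyl quantization of $\tilde\rho\,a$, where $a(x,\xi)$ is real, smooth and compactly supported in $\xi\ne0$. Then $\|\Pi Kw\|=O(h^{5/4})$. Choosing $m=1$ near the frequency support of $a$ and dividing (\ref{balance}) by $h$, we get
$$
\int\xi\cdot\nabla_x(\tilde\rho\,a)\,dM=0 .
$$
Thus $M$ is invariant under the flow $x+t\xi$ inside $\Omega$. Replacing $a$ by $\vartheta(\rho/\epsilon)a$ and letting $\epsilon\to0$, we see that $M$ does not charge the boundary points at which $\xi$ is transversal.

Near such points $M_j$ is therefore the product of $dt$, on the inner side, and a positive flux measure on the boundary. We denote these flux measures by $\Phi_j^{\rm in}$ for arrival and $\Phi_j^{\rm out}$ for departure. We regard them as measures on $\{(y,\eta)\in T^*\partial\Omega:|\eta|<k_j\}$, where $\eta$ is the tangential component of $\xi$. Along chords transversal at both ends the flow carries $\Phi_j^{\rm out}$ to $\Phi_j^{\rm in}$. If $\ell$ is the length of the chord, then
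\begin{equation}\label{length}
\int\ell\,d\Phi_j^{\rm in}\le k_j|M_j|,\qquad\int\ell\,d\Phi_j^{\rm out}\le k_j|M_j|,
\end{equation}
where $|\cdot|$ denotes total mass.

\smallskip\noindent\emph{II. The boundary creates no flux.} Let $\kappa\ge0$ be a radial $C_c^\infty$ function in the unit ball with integral one. For $R\ge1$ put $\omega(\xi)=|\hat\kappa(\xi/R)|^2$, and let $\omega_j$ be its value on $|\xi|=k_j$. Put
$$
\mathcal Z=\{(y,\eta)\in T^*\partial\Omega:\ |\eta|^2\notin2\pi\mathbb Z\}.
$$
By (\ref{length}) and the decay of $\omega$, the sums in the next lemma are locally finite measures on $\mathcal Z$.

\begin{lemma}\label{flux}
There are positive measures $\varepsilon_R$ on $\mathcal Z$, with $|\varepsilon_R|\to0$ as $R\to\infty$, such that
$$
\sum_j\omega_j\Phi_j^{\rm out}\le\sum_j\omega_j\Phi_j^{\rm in}+\varepsilon_R\quad\text{on }\mathcal Z .
$$
\end{lemma}
\emph{Proof:} Let $a\in C_c^\infty(\mathcal Z)$ with $0\le a\le1$. Let $\mathrm{Op}_h(a)$ be a self-adjoint semiclassical quantization of $a$ on $\partial\Omega$, and put
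$$
\Pi=J^{-1/2}\chi(\rho)\,\mathrm{Op}_h(a)\,J^{1/2}.
$$
This operator commutes with functions of $\rho$. Its symbol in normal coordinates is $\tilde a=\chi(\rho)a(y,\eta)$, and $-o(1)\le\Pi\le1+o(1)$ by G\aa rding's inequality.

Put $\tilde u=\hat\kappa(hD/R)u$ and $\tilde e=\hat\kappa(hD/R)e$. Since $\tilde a$ vanishes near $\xi=0$, the part of $\tilde u$ with small $h|D|$ contributes $O(h^\infty)$ to all terms containing $\Pi$. The rest of $\tilde u/h$ is bounded in every semiclassical Sobolev norm, by (\ref{apriori}). For $\xi\ne0$, the functions $U^s\tilde u/h$ have the semiclassical measure $\omega M$.

Apply (\ref{balance}) to $w=\tilde u/h$ and divide by $h$. By (\ref{duhamel}) with $\Pi$ in place of $\chi$, and by Step~I, the left-hand side tends to
$$
2\int\xi\cdot\nabla_x\tilde a\;\omega\,dM=2\sum_j\omega_j\int a\,d(\Phi_j^{\rm in}-\Phi_j^{\rm out}).
$$
The first term on the right is at least $-o(1)$. The second equals $2h^{-3}\re\la\Pi\tilde u,\tilde e\ra$, because $f$ vanishes in the collar. Now $\Pi\tilde u$ is supported in $\rho\ge-h/R$ and $\tilde e$ in $\rho\le h/R$, so
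\begin{equation}\label{strip}
|\la\Pi\tilde u,\tilde e\ra|\le\|\Pi\tilde u\|_{L^2(\Sigma_h)}\,\|\tilde e\|_{L^2(\Sigma_{h/R})}.
\end{equation}

For the first factor we apply Lemma~\ref{curved} to $g=\Pi\tilde u$. We have $\|g\|=O(h)$ and $\|[U,\Pi]\tilde u\|=O(h^2)$, so $\|Kg\|\le\|Ku\|+o(h^{3/2})$. The semiclassical measure of $U^sg/h$ is $\tilde a^2\omega M$. It does not charge the boundary, since over $\mathcal Z$ all vectors of length $k_j$ are transversal. Hence $\|\nabla U^sg\|_{L^2(\Sigma)}\to0$, boundedly in $s$. It follows that
$$
\limsup_{h\to0}h^{-3/2}\|\Pi\tilde u\|_{L^2(\Sigma_h)}\le C
$$
with $C$ independent of $a$ and $R$.

For the second factor, split $\tilde e$ by a smooth cutoff at $h|D|\sim\sqrt R$. By the trace inequality, the low-frequency part has squared norm at most $C\sqrt R\,h^{-1}\|e\|^2$ on each level surface of $\rho$ in the collar. Estimating the other part by $\Lambda$, we get
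$$
\limsup_{h\to0}h^{-3}\|\tilde e\|^2_{L^2(\Sigma_{h/R})}\le CR^{-1/2}+C\Lambda\{|\xi|\ge\sqrt R\}.
$$
The right-hand side tends to zero as $R\to\infty$. So by (\ref{strip}) the integral of $a$ against $\sum_j\omega_j(\Phi_j^{\rm in}-\Phi_j^{\rm out})$ is at least $-o(1)$ as $R\to\infty$, uniformly in $a$. We take for $\varepsilon_R$ the negative part of this signed measure. \QED

\noindent\emph{III. Tracing the flux backwards.} Let $\mathcal G\subset\partial\Omega$ be a Borel set of full measure consisting of regular points. Fix $R$. On the space of arrivals $(y,\eta,j)$, let $\Phi$ be the measure with components $\omega_j\Phi_j^{\rm in}$. Let $\Phi^{(0)}$ be its restriction to $y\in\mathcal G$, $\eta=0$. It is finite by (\ref{length}), since normal chords have length bounded below.

We define a Markov chain with initial measure $\Phi^{(0)}$. From an arrival, follow the chord backwards to its departure point $(y',\eta')$. There, pass to the arrival $(y',\eta',j)$ with probability
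$$
\frac{d(\omega_j\Phi_j^{\rm in})}{d\Psi}(y',\eta'),\qquad\Psi=\sum_l\omega_l\Phi_l^{\rm in}+\varepsilon_R ,
$$
and stop with the remaining probability $d\varepsilon_R/d\Psi$. After reversing the momenta, each path is a ray from a regular point. By condition (a), all its departure points lie in $\mathcal Z$, and in particular all its chords are transversal.

Let $\Phi^{(n)}$ be the distribution after $n$ steps. We claim that $\sum_{n\le m}\Phi^{(n)}\le\Phi$ for every $m$. If this holds for $m$, then by Step~I and Lemma~\ref{flux} the total distribution of the corresponding departure points is at most $\Psi$. Hence $\sum_{1\le n\le m+1}\Phi^{(n)}$ is at most the restriction of $\Phi$ to $\mathcal Z$. As $\Phi^{(0)}$ is carried by $\eta=0$, which lies outside $\mathcal Z$, the claim holds for $m+1$. The same argument shows that the total mass of stopped paths is at most $|\varepsilon_R|$.

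By the claim and (\ref{length}), the integral of the total path length is at most $\sum_j\omega_jk_j|M_j|<\infty$. By condition (b), every path that never stops has infinite length. So almost every path stops, and $|\Phi^{(0)}|\le|\varepsilon_R|$. Letting $R\to\infty$, we have $\omega_j\to1$ and conclude that
$$
\Phi_j^{\rm in}(\mathcal G\times\{0\})=0,\qquad j\ge1 .
$$

Finally, let $F$ be a weak limit point of $e^{ik_j\rho/h}w_h$ in $L^2(\{0<\rho<\delta\})$. Then $w_h$ is the sum of $e^{-ik_j\rho/h}F$ and a remainder, and the cross terms between these two do not contribute to the semiclassical measure. Hence
$$
M\ge|F(x)|^2\,dx\otimes\delta_{\xi=-k_j\nabla\rho(x)} .
$$
We have just shown that $M$ does not charge the normal segments arriving at $\mathcal G$. These fill the inner collar up to a Lebesgue null set, so $F=0$. Therefore $I_j(h)\to0$. \QED

\section{Proof of Corollary~\ref{decay}}\label{s-cor}

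Let $\lambda$ be an eigenvalue of $H_\Omega$, with eigenprojection $P_\lambda$. We have $A_\tau^{-1}=H_\Omega^{-1}+hB_\tau$ with $B_\tau$ bounded. By bounded perturbation theory \cite[Chaps.~II and VII]{Ka}, the part of $A_\tau^{-1}$ belonging to its spectrum near $1/\lambda$ is similar, through an operator $I+O(h)$, to
$$
\lambda^{-1}+hP_\lambda B_\tau P_\lambda+O(h^2)
$$
on the finite-dimensional range of $P_\lambda$. By Theorem~\ref{main}, $P_\lambda B_\tau P_\lambda\to b\lambda^{-2}GP_\lambda$. The corresponding part of $T_\tau=I-i\tau A_\tau$ is therefore similar to
$$
e^{-i\tau\lambda}\exp\bigl[\tau h\,(ibG+o(1))\bigr].
$$
This gives the expansion in (i). If $1-|\mu|\le C\tau^{3/2}$, then by Theorem~\ref{bounds}(ii) the eigenvalue $(1-\mu)/(i\tau)$ of $A_\tau$ stays bounded. By Theorem~\ref{bounds}(i) it belongs to one of finitely many such parts.

On the range of $P_\lambda$ the matrix $ibG$ has negative definite real part. Hence $e^{s(ibG+o(1))}-e^{isbG}\to0$ uniformly in $s\ge0$. This proves (ii) for eigenfunctions. The general case follows by density, since both evolutions are contractions.

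For (iii) we return to (\ref{ritz}) and put $r_m=T_\tau^mf-u_m$, $m\le n=[t/\tau]$. Then $\|r_m\|=O(h)$ and $r_{m+1}=T_\tau r_m+O(h^3)$. Consequently
$$
\sum_{m<n}\|QUr_m\|^2=\sum_{m<n}\bigl(\|r_m\|^2-\|T_\tau r_m\|^2\bigr)=O(h^2).
$$
Again by (\ref{ritz}),
$$
\|QUu_m\|^2=\|u_m\|^2-\|T_\tau u_m\|^2=2h^3\,\im\la H_\Omega\psi_m,B_\tau H_\Omega\psi_m\ra+O(h^4).
$$
Since $p_\tau(t)=\sum_{m<n}\|QU(u_m+r_m)\|^2$, the Schwarz inequality yields
$$
\frac{p_\tau(t)}{\sqrt\tau}=2\int_0^t\im\la H_\Omega\psi(s),B_\tau H_\Omega\psi(s)\ra\,ds+O(\tau^{1/4})
$$
for every $\Omega$. As $NH_\Omega\psi=\partial_\nu\psi$, both versions of (iii) follow from Theorem~\ref{main} by dominated convergence. \QED

\section{Examples of nonresonant domains}

Fix any smooth bounded domain $\Omega_0\subset\R^d$, $d\ge2$. For $\varphi\in C^\infty(\partial\Omega_0;\R)$ with small supremum norm, let $\Omega_\varphi$ be the domain bounded by $\{y+\varphi(y)\nu(y)\}$.

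\begin{proposition}\label{generic}
The functions $\varphi$ for which $\Omega_\varphi$ is nonresonant form a residual, and hence dense, subset in the $C^\infty$ topology.
\end{proposition}
\emph{Proof:} We use the multijet transversality theorem \cite[Thm~II.4.13]{GG}. It states that, for a given submanifold of the bundle of $r$-tuples of jets at distinct points, the multijet of $\varphi$ is transversal to it for a residual set of $\varphi$.

Consider a ray $y_0,\dots,y_m$ that violates (a) for the first time at $y_m$. Its type consists of $m$, the integers $j_1,\dots,j_m$, the value $|\eta_m|^2\in2\pi\mathbb Z$, and the pattern of coincidences among the vertices. There are countably many types. Fix one, with $r$ distinct vertices.

The positions of the vertices depend only on the $0$-jets of $\varphi$. At a given position, the differential $d\varphi$ serves as a coordinate for the direction of the normal. The normal at $y_0$ is parallel to $\xi^{(1)}$. At $y_i$, $0<i<m$, it is parallel to the nonzero vector $\xi^{(i+1)}-\xi^{(i)}$. These vectors depend smoothly on the positions alone. Keeping one such requirement for each distinct point among $y_0,\dots,y_{m-1}$, we obtain $d-1$ independent conditions per point.

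If $y_m$ is a new point, the normal there makes a prescribed angle with $\xi^{(m)}$, which is at least one further independent condition. In either case the $1$-multijet lies in a submanifold of codimension at least $(d-1)(r-1)+1$. For a residual set of $\varphi$, the rays of this type are thus contained in a manifold of dimension at most $d-2$, and their starting points form a null set. So (a) holds almost everywhere.

Next suppose that an infinite ray satisfies (a) and has finite length. The lengths $\ell_i$ of its segments are summable, and the $i$-th segment makes an angle $O(\ell_i)$ with the boundary at both ends. Conservation of the tangential momentum gives
$$
k_{j_{i+1}}/k_{j_i}=1+O(\ell_i^2+\ell_{i+1}^2).
$$
Hence $k_{j_i}$ converges, and $j_i$ is eventually constant. The tail of the ray is then an ordinary billiard trajectory whose reflections accumulate in finite time. By a theorem of Melrose and Sj\"ostrand \cite{MeS}, see also \cite[Sec.~24.3]{Ho}, this can happen only if some line has contact of infinite order with the boundary.

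The unit tangent vectors form a manifold of dimension $2d-3$. The vanishing along such a vector of the derivatives of orders $2,\dots,2d-1$ of the height over the tangent plane imposes $2d-2$ independent conditions on the jet. By Thom's transversality theorem, no such vector exists for a residual set of $\varphi$. For these $\varphi$, condition (b) holds at every point satisfying (a). \QED

Thus every smooth bounded domain has arbitrarily small perturbations in which the decay law of Corollary~\ref{decay} holds with no averaging.

\end{document}
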